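\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}

\begin{document}
\title[Zeroes of the spectral density]
{Zeroes of the spectral density for\\ Wigner--von Neumann potentials\\ with arbitrarily slow power decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the half-line Schr\"odinger operator whose potential is the sum of a periodic function, the term $c\sin(2\omega x+\delta)x^{-\gamma}$ and a summable function $q_1$. Simonov found the asymptotics of its spectral density at the critical points for $\gamma\in(\frac12,1)$, $q_1=O(x^{-1-\alpha_1})$ and non-critical boundary conditions, and left open the case of general $q_1\in L_1$. We find the asymptotics, up to a factor $1+o(1)$, for all $\gamma\in(0,1)$ and all boundary conditions, and also at the hyperbolic critical points of higher order which appear for $\gamma<\frac12$. We give a necessary and sufficient condition on a majorant of $q_1$ for this asymptotics to hold. It fails for generic $q_1\in L_1$. However, for every $q_1\in L_1$ it holds outside a set of finite logarithmic measure, and the leading term of the logarithm of the density is always the same.
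\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A slowly decaying oscillating potential can bind a state at an energy inside the continuous spectrum \cite{vNW}. Such an eigenvalue exists for a single boundary condition, but it leaves a trace for all the others: the spectral density vanishes at this energy. This paper is about the precise form of that zero.

Let $\mathcal L_\alpha$, $\alpha\in[0,\pi)$, be the self-adjoint operator in $L_2(\mathbb R_+)$ given by
\begin{equation}\label{L}
 L:=-\frac{d^2}{dx^2}+q(x)+\frac{c\sin(2\omega x+\delta)}{x^\gamma}+q_1(x),
 \qquad \psi(0)\cos\alpha-\psi'(0)\sin\alpha=0 .
\end{equation}
Our standing assumptions are:
\begin{equation}\label{conditions}
\begin{array}{l}
 \cdot\ q\text{ is real, has period }a\text{ and belongs to }L_1(0,a),\\
 \cdot\ c,\omega,\delta\in\mathbb R,\ \frac{a\omega}\pi\notin\mathbb Z,\ \gamma\in(0,1),\\
 \cdot\ q_1\in L_1(\mathbb R_+)\text{ is real.}
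\end{array}
\end{equation}
Let $\varphi_\alpha(x,\lambda)$ solve $L\psi=\lambda\psi$ with $\varphi_\alpha(0,\lambda)=\sin\alpha$, $\varphi_\alpha'(0,\lambda)=\cos\alpha$, and let $\rho_\alpha$ be the corresponding spectral function. Put $W\{u,v\}:=u'v-uv'$. We write $k(\lambda)$ for the quasi-momentum of the periodic equation $-\psi''+q\psi=\lambda\psi$ and $\psi_\pm(x,\lambda)$ for its Bloch solutions. Inside the spectral bands they are normalised by
\begin{equation}\label{normalisation}
 \psi_-=\overline{\psi_+},\qquad W\{\psi_+,\psi_-\}=2i .
\end{equation}

The points $\nu$ with $k(\nu)\in\pm a\omega+\pi\mathbb Z$ are the critical points of Kurasov and Naboko \cite{KN}. The strength of the resonance at such a point is
\begin{equation}\label{beta}
 \beta_{cr}:=\frac{|c|}2\left|\left\langle\sin(2\omega x+\delta)\,\psi_+^2(x,\nu)\right\rangle\right|,
\end{equation}
where $\langle\cdot\rangle$ is the mean value in $x$. If $\beta_{cr}>0$, then $\nu$ is an eigenvalue for exactly one value $\alpha_{cr}$ of $\alpha$. The result closest to ours is the following.

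\begin{prop}[Simonov \cite{S}]\label{prop S}
Assume in addition to \eqref{conditions} that $\gamma\in(\frac12,1)$, $\frac{2a\omega}\pi\notin\mathbb Z$ and $|q_1(x)|\le Cx^{-1-\alpha_1}$ with some $\alpha_1>0$. If $\nu$ is a critical point with $\beta_{cr}>0$ and $\alpha\ne\alpha_{cr}$, then, with positive constants $C_{cr}$ and $c_{cr}$,
\[
 \rho_\alpha'(\lambda)=\frac{C_{cr}}{\sin^2(\alpha-\alpha_{cr})}
 \exp\Bigl(-2c_{cr}|\lambda-\nu|^{-\frac{1-\gamma}\gamma}\Bigr)(1+o(1))\quad\text{as }\lambda\to\nu .
\]
\end{prop}

For $\gamma=1$ the zero is of power type, and Naboko and Simonov \cite{NS} proved this for every summable $q_1$. Whether summability is also enough in Proposition \ref{prop S} was left open in \cite{S}. We show that it is not, find the exact condition, and remove the restrictions on $\gamma$ and $\alpha$.

For $\gamma\le\frac12$ multiples of $\omega$ can resonate too \cite{HL,L1,LO}, and it costs little to include them. Put
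\[
 n:=\lfloor1/\gamma\rfloor .
\]
Let $\nu$ be an interior point of a band with $k(\nu)\in a\omega\mathbb Z+\pi\mathbb Z$. The averaging procedure of Section \ref{sec reduction} assigns to it real traceless $2\times2$ matrices $A_1(0),\dots,A_n(0)$, which do not depend on $q_1$. We call $\nu$ a \emph{hyperbolic critical point of order} $m$ if
\[
 m\gamma<1,\qquad A_j(0)=0\ \text{ for }j<m,\qquad \det A_m(0)<0 .
\]
In this case we fix the phase of $\psi_+$ so that
\begin{equation}\label{Am}
 A_m(0)=\begin{pmatrix}0&b_+\\ b_-&0\end{pmatrix},\qquad b_\pm>0 .
\end{equation}
The main case is that of Proposition \ref{prop S}: \emph{for every $\gamma\in(0,1)$, a point with $k(\nu)\in\pm a\omega+\pi\mathbb Z$ and $\beta_{cr}>0$ is hyperbolic of order $m=1$, with $b_+=b_-=\beta_{cr}$.}

The answer is expressed through two finite sums. Let $\Theta_j(x):=\frac{x^{1-j\gamma}}{1-j\gamma}$ if $j\gamma<1$ and $\Theta_j(x):=\ln x$ if $j\gamma=1$. Set
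\begin{gather}
 \Theta(x):=\sum_{j=m}^n\beta_j\Theta_j(x),\label{Theta}\\
 S(\lambda):=\sum_{j=m}^nc_j^\pm|\lambda-\nu|^{-\frac{1-j\gamma}{m\gamma}}+c_*\ln\frac1{|\lambda-\nu|}
 \quad\text{for }\pm(\lambda-\nu)>0,\label{S}
\end{gather}
where $c_*:=\frac{\beta_n}{m\gamma}$ if $n\gamma=1$ and $c_*:=0$ otherwise. The real numbers $\beta_j$ and $c_j^\pm$ are obtained in finitely many steps in Section \ref{sec model}, and depend neither on $q_1$ nor on $\alpha$. The leading ones are $\beta_m=\sqrt{b_+b_-}$ and
\begin{equation}\label{cm}
 c_m^\pm=\Bigl(\frac a{k'(\nu)}\Bigr)^{\frac{1-m\gamma}{m\gamma}}
 \int_0^{b_\mp^{1/(m\gamma)}}\sqrt{(b_\pm x^{-m\gamma}+1)(b_\mp x^{-m\gamma}-1)}\,dx .
\end{equation}
In the main case this gives, with $B$ the beta function,
\begin{equation}\label{c1}
 c_1^+=c_1^-=\frac{\beta_{cr}^{1/\gamma}}{2\gamma}\,B\Bigl(\frac32,\frac{1-\gamma}{2\gamma}\Bigr)
 \Bigl(\frac a{k'(\nu)}\Bigr)^{\frac{1-\gamma}\gamma}.
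\end{equation}
The size of $q_1$ will be measured by
\begin{equation}\label{M}
 M(X,q_1):=\int_{X/2}^{2X}\frac{|q_1(x)|\,dx}{\bigl(|1-\frac xX|+X^{-\frac23(1-m\gamma)}\bigr)^{1/2}} .
\end{equation}

\begin{thm}\label{thm main}
Let \eqref{conditions} hold and let $\nu$ be a hyperbolic critical point of order $m$. There exist $\alpha_{cr}\in[0,\pi)$ and $d_{cr}\in\mathbb R\setminus\{0\}$ such that, as $x\to+\infty$,
\begin{equation}\label{eigenfunction}
 d_{cr}\varphi_{\alpha_{cr}}(x,\nu)=e^{-\Theta(x)}\bigl(\varsigma_0^{-1}\Re\psi_+(x,\nu)-\varsigma_0\Im\psi_+(x,\nu)+o(1)\bigr),
\end{equation}
where $\varsigma_0:=(b_-/b_+)^{1/4}$. In a punctured neighbourhood of $\nu$, independent of $q_1$, the function $\rho_\alpha$ has a positive continuous derivative. Define $\Delta_\alpha(\lambda)$ there by
\begin{equation}\label{answer}
 \rho_\alpha'(\lambda)=\frac{e^{-2S(\lambda)+\Delta_\alpha(\lambda)}}{\pi d_{cr}^2}\times
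 \begin{cases}
 \sin^{-2}(\alpha-\alpha_{cr}),&\alpha\ne\alpha_{cr},\\[1mm]
 \|\varphi_{\alpha_{cr}}(\cdot,\nu)\|_{L_2}^{-4}\,(\lambda-\nu)^{-2},&\alpha=\alpha_{cr}.
 \end{cases}
\end{equation}
Then the following holds for every $\alpha\in[0,\pi)$.
\begin{enumerate}
\item $\Delta_\alpha(\lambda)\to0$ as $\lambda\to\nu$, provided that
\begin{equation}\label{condition M}
 M(X,q_1)\to0\quad\text{as }X\to+\infty .
\end{equation}
\item For every $q_1\in L_1(\mathbb R_+)$ there is a set $E$ with $\int_E\frac{d\lambda}{|\lambda-\nu|}<\infty$ such that $\Delta_\alpha(\lambda)\to0$ as $\lambda\to\nu$, $\lambda\notin E$.
\item For every $q_1\in L_1(\mathbb R_+)$ one has $\ln\rho_\alpha'(\lambda)=-(2+o(1))S(\lambda)$ as $\lambda\to\nu$.
\end{enumerate}
\end{thm}

Neither the condition in item 1 nor the remainder in item 3 can be improved.

\begin{thm}\label{thm sharp}
Let $q,c,\omega,\delta,\gamma$ and $\nu$ be as in Theorem \ref{thm main}.
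\begin{enumerate}
\item Let $0\le Q\in L_1(\mathbb R_+)$. If $M(X,Q)\not\to0$, then there is a real $q_1$ with $|q_1|\le Q$ for which none of the functions $\Delta_\alpha$ has a limit at $\nu$. Thus $\Delta_\alpha\to0$ for all $q_1$ with $|q_1|\le Q$ if and only if $M(X,Q)\to0$.
\item Fix $\alpha$ and a function $\theta(\lambda)\ge0$ which tends to zero as $\lambda\to\nu$. For all $q_1$ from a dense $G_\delta$ subset of the real space $L_1(\mathbb R_+)$ the inequality
\begin{equation}\label{peaks}
 \ln\rho_\alpha'(\lambda)>-(2-\theta(\lambda))S(\lambda)
\end{equation}
holds along some sequence $\lambda\to\nu$.
\end{enumerate}
\end{thm}

\begin{rem}
For $q_1\in L_1(\mathbb R_+)$, each of the conditions
\[
 q_1(x)=O(1/x)\qquad\text{and}\qquad\int_X^{2X}|q_1|=o\bigl(X^{-\frac{1-m\gamma}3}\bigr)
\]
implies \eqref{condition M}. For the second this is obvious. Under the first, $M(X,q_1)\le O(\sqrt s)+s^{-1/2}\int_{X/2}^\infty|q_1|$ for every small $s>0$. Both conditions are sharp. In the first, $1/x$ cannot be replaced by $\ell(x)/x$ with any $\ell(x)\to+\infty$: take $Q=2^l/X_l$ on $[X_l,(1+4^{-l})X_l]$ for a rapidly growing sequence $X_l$, and $Q=0$ elsewhere. In the second, $o$ cannot be replaced by $O$: take $Q=2^{-l(1-m\gamma)/3}$ on $[2^l,2^l+1]$.
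\end{rem}

\begin{rem}
For $\gamma>\frac12$ the sum \eqref{S} has one term, and we recover Proposition \ref{prop S}. In the notation of \cite{S}, where $W\{\psi_+,\psi_-\}$ is not normalised, our result reads $c_{cr}=c_1^\pm$ and $a_{cr}=(4\pi|W\{\psi_+,\psi_-\}|)^{-1}$. The constants printed in the arXiv version of \cite{S} differ from these in two ways. There $c_{cr}$ contains $2\pi k'$ in place of $2k'$, owing to an extra $\pi$ in the resonant phase. Also $a_{cr}$, once its integrals are evaluated, is eight times larger; this can be traced to factors $\sqrt2$ in the Airy asymptotics at $-\infty$ and in the removal of the matrix $T_V^{-1}$. We do not use the results of \cite{S} in the proofs.
\end{rem}

For $\gamma\le\frac12$ the further terms in \eqref{S} are really present. If $q=0$, $\omega>0$ and $\gamma=\frac12$, then at $\nu=\omega^2$
\begin{equation}\label{example}
 S(\lambda)=\frac{\pi c^2}{16\omega|\lambda-\omega^2|}-\frac{\pi c^2}{32\omega^3}\operatorname{sign}(\lambda-\omega^2),
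\end{equation}
so the zero is not symmetric. If $q=0$, $c\neq0$ and $\gamma<\frac12$, then $4\omega^2$ is hyperbolic of order two, and there even the leading coefficients differ: $c_2^+>c_2^-$. Both facts are checked in Section \ref{sec example}. We do not study non-hyperbolic resonances or the edges of the bands.

The case $\gamma=1$ without a periodic background goes back to Hinton, Klaus and Shaw \cite{HKS}. For all $\gamma>0$, Lukic \cite{L1} and Lukic and Ong \cite{LO} located the possible embedded eigenvalues and proved absolute continuity away from them. For Jacobi and Verblunsky coefficients with monotone power decay, expansions of the logarithm of the density at a spectral edge, similar to \eqref{S} but with a logarithmic error, are due to Kreimer, Last and Simon \cite{KLS} and Lukic \cite{L2}.

The idea of passing to a model system comes from \cite{NS,S}, and the role of its turning point and of the action integral was found in \cite{S}. Our reduction is a parameter-dependent version of the averaging method of Harris and Lutz \cite{HL} and Burd and Karakulin \cite{BK}. In place of the five regions of \cite{S} we use a single Langer-type approximation \cite[Chapter 11]{O}, which produces the weight in \eqref{M}. When $q_1$ is not small with respect to this weight, perturbation theory breaks down near the turning point, and we cross that region using the conservation of the Wronskian.

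Section \ref{sec prelim} contains a formula for the spectral density. In Section \ref{sec reduction} we derive the model system, and in Section \ref{sec model} we state the result for it. This result is proved in Sections \ref{sec airy}--\ref{sec matching}. Theorems \ref{thm main} and \ref{thm sharp} are proved in Section \ref{sec proof}.

We write $\det(v,w)$ for the determinant with columns $v,w\in\mathbb C^2$, and
\[
 J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
 \sigma_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \sigma_3:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
From now on the constants denoted by $C$, and those implicit in $\asymp$, are positive and independent of $x$, $\lambda$ and $q_1$. The terms $O(\cdot)$ and $o(\cdot)$ may depend on $q_1$.

\section{Preliminaries}\label{sec prelim}

We recall some Floquet theory \cite{E}. Near an interior point of a band the quasi-momentum is analytic, and $k'>0$ for real $\lambda$. The Bloch solutions satisfy $\psi_\pm(x+a,\lambda)=e^{\pm ik(\lambda)}\psi_\pm(x,\lambda)$. They can be chosen locally analytic in $\lambda$, with \eqref{normalisation} for real $\lambda$, and $\psi_+\in L_2(\mathbb R_+)$ for $\Im\lambda>0$.

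The potential in \eqref{L} is uniformly locally summable, so $L$ is in the limit point case at infinity. The next lemma is a form of the Titchmarsh--Weyl formula; compare \cite{KS} for $\gamma>\frac12$.

\begin{lem}\label{lem TW}
Let $I$ be an open interval inside a band. Suppose that
\[
 |W\{\psi_+,\varphi_\alpha\}(x,\lambda)|\to\mathcal J(\lambda)>0\quad\text{as }x\to+\infty,
\]
locally uniformly in $\lambda\in I$. Then $d\rho_\alpha=\pi^{-1}\mathcal J(\lambda)^{-2}d\lambda$ on $I$.
\end{lem}

\begin{proof}
Replace the potential by $q$ on $(y,+\infty)$. The Weyl function of the new operator equals
\[
 -W\{\psi_+,\varphi_{\alpha+\pi/2}\}(y,\lambda)\big/W\{\psi_+,\varphi_\alpha\}(y,\lambda).
\]
By \eqref{normalisation} the denominator does not vanish on $I$. So this function is continuous up to $I$, and its imaginary part there is $|W\{\psi_+,\varphi_\alpha\}(y,\lambda)|^{-2}$. For $\Im\lambda>0$ it lies in the Weyl disc of $L$ for the interval $[0,y]$, and hence tends to the Weyl function of $\mathcal L_\alpha$ as $y\to+\infty$. Therefore the spectral measures converge vaguely, which proves the claim.
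\end{proof}

We also need the Airy functions \cite[Chapter 11]{O}. They satisfy $\Ai\Bi'-\Ai'\Bi=\pi^{-1}$. For $z\ge1$, with $\xi=\frac23z^{3/2}$ and up to factors $1+O(\xi^{-1})$,
\begin{equation}\label{airy+}
\begin{aligned}
 \sqrt\pi\Ai(z)&\sim\tfrac12z^{-1/4}e^{-\xi},&\sqrt\pi\Ai'(z)&\sim-\tfrac12z^{1/4}e^{-\xi},\\
 \sqrt\pi\Bi(z)&\sim z^{-1/4}e^{\xi},&\sqrt\pi\Bi'(z)&\sim z^{1/4}e^{\xi},
\end{aligned}
\end{equation}
\begin{equation}\label{airy-}
\begin{aligned}
 \sqrt\pi(\Bi+i\Ai)(-z)&\sim z^{-1/4}e^{i(\xi+\pi/4)},\\
 \sqrt\pi(\Bi'+i\Ai')(-z)&\sim-iz^{1/4}e^{i(\xi+\pi/4)}.
\end{aligned}
\end{equation}

\section{Reduction to the model problem}\label{sec reduction}

Let $\nu$ be an interior point of a band with $k(\nu)\in a\omega\mathbb Z+\pi\mathbb Z$. Near $\nu$ we use the parameter
\[
 \eps:=\frac{k(\lambda)-k(\nu)}a .
\]
Put $\chi=\chi_1+i\chi_2:=e^{-i\eps x}\psi_+$ with real $\chi_1,\chi_2$. Let $P(x,\eps)$ be the matrix whose columns are the real and imaginary parts of $e^{-i\eps x}(\psi_+,\psi_+')^T$. It is bounded, and $\det P=1$ by \eqref{normalisation}. The substitution $(\psi,\psi')^T=Pw$ turns $L\psi=\lambda\psi$ into
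\begin{equation}\label{system w}
 w'=\Bigl(\eps J+\bigl(cx^{-\gamma}\sin(2\omega x+\delta)+q_1(x)\bigr)N(x,\eps)\Bigr)w,
\end{equation}
where
\begin{equation}\label{N}
 N=\begin{pmatrix}-\chi_1\chi_2&-\chi_2^2\\ \chi_1^2&\chi_1\chi_2\end{pmatrix}
 =\frac12\bigl(-|\chi|^2J+\Re(\chi^2)\sigma_1-\Im(\chi^2)\sigma_3\bigr).
\end{equation}
For real $\psi$ we have
\begin{equation}\label{norm w}
 |W\{\psi_+,\psi\}|=|w_2-iw_1|=\|w\| .
\end{equation}

\subsection{Averaging}
Let $\mathcal B_l$ be the space of sums $\sum_{|j|\le l}e^{2ij\omega x}\Phi_j(x)$ with continuous $a$-periodic matrices $\Phi_j$. It is a finite direct sum of Banach spaces of the form $\{F:F(x+a)=zF(x)\}$ with distinct $z$, $|z|=1$. Let $\mathcal T$ be the algebra of functions $F(x,\eps)$ which are analytic near $\eps=0$ with values in some $\mathcal B_l$. The condition on $k(\nu)$ gives $N\in\mathcal T$.

\begin{lem}\label{lem homological}
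For every real traceless $F\in\mathcal T$ there is a real traceless $G\in\mathcal T$ with $\langle G\rangle=0$ and $G'-\eps[J,G]=F-\langle F\rangle$.
\end{lem}

\begin{proof}
An element of $\mathcal B_l$ with zero mean has a unique primitive with zero mean, and the resulting operator $\mathcal I$ is bounded in $\mathcal B_l$. This is clear on the summand with $z=1$, and on the other summands $\mathcal IF(x)=(z-1)^{-1}\int_x^{x+a}F$. For small $\eps$ the equation $G=\mathcal I(F-\langle F\rangle)+\eps\mathcal I[J,G]$ is solved by a Neumann series. For real $\eps$ all its terms are real and traceless.
\end{proof}

Consider the system $w'=(\eps J+gF_1)w$, where $F_1:=c\sin(2\omega x+\delta)N$ and $g$ is, for the moment, a constant. We transform it in $n$ steps. Suppose that before step $j$ its matrix has the Taylor expansion
\[
 \eps J+gA_1(\eps)+\dots+g^{j-1}A_{j-1}(\eps)+g^jF_j(x,\eps)+\dots
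\]
with real traceless coefficients from $\mathcal T$. Define $A_j(\eps):=\langle F_j\rangle$, and let $G_j$ correspond to $F_j$ by Lemma \ref{lem homological}. The substitution $w=\exp(g^jG_j)\widetilde w$ keeps the coefficients in the same class and does not change those of order less than $j$. It replaces $F_j$ by $F_j+\eps[J,G_j]-G_j'=A_j$. After $n$ steps the matrix equals $A(g,\eps)+O(g^{n+1})$, uniformly in $x$ and small $\eps$, where
\[
 A(g,\eps):=\eps J+\sum_{j=1}^ng^jA_j(\eps).
\]

This defines the matrices used in the Introduction. Multiplying $\psi_+$ by a unimodular constant conjugates all of them by a rotation. Hence at a hyperbolic point we can achieve \eqref{Am}. Since $a\omega\notin\pi\mathbb Z$, we have $\langle\sin(2\omega x+\delta)|\chi|^2\rangle=0$. So by \eqref{beta} and \eqref{N} a suitable phase gives $A_1(0)=\beta_{cr}\sigma_1$, as was claimed after \eqref{Am}.

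\subsection{The reduced system}

\begin{lem}\label{lem reduction}
Let $\nu$ be hyperbolic of order $m$. Put $g:=x^{-\gamma}$ and
\[
 \eta:=\min\{(n+1)\gamma-1,\,1-m\gamma\}>0 .
\]
For large $x$ and small $|\eps|$ there is a real matrix $T(x,\eps)=I+O(g)$ with $\det T=1$ such that the substitution $w=Tv$ turns \eqref{system w} into
\begin{equation}\label{model}
 v'=\left(\begin{pmatrix}0&p\\ r&0\end{pmatrix}+R_0(x,\eps)+q_1(x)R_1(x,\eps)\right)v .
\end{equation}
Here
\begin{equation}\label{pr}
 p=g^mp_2(g,\eps)+\eps p_1(g,\eps),\qquad r=g^mr_2(g,\eps)-\eps r_1(g,\eps),
\end{equation}
the functions $p_i,r_i$ are real analytic near $(0,0)$, and for $g=0$ one has $p_1=r_1=1$, $p_2=b_+$, $r_2=b_-$. The matrices $R_0,R_1$ are real, traceless and continuous, and
\begin{equation}\label{R}
 \|R_0(x,\eps)\|\le Cx^{-1-\eta},\qquad\|R_1(x,\eps)-N(x,0)\|\le C(g+|\eps|).
\end{equation}
None of $T,p,r,R_0,R_1$ depends on $q_1$.
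\end{lem}

\begin{proof}
Write $A=\eps A^{(1)}+g^mA^{(2)}$, where $A^{(2)}:=\sum_{j\ge m}g^{j-m}A_j(0)$. Both matrices are analytic in $(g,\eps)$, and for $g=0$ they equal $J$ and $A_m(0)$. Their commutator $D$ therefore equals $(b_++b_-)\sigma_3$ for $g=0$. Hence there is a real analytic matrix $T_0(g,\eps)=I+O(g)$ with determinant one such that $T_0^{-1}DT_0$ is a non-zero multiple of $\sigma_3$. As $\operatorname{tr}A^{(i)}=\operatorname{tr}(DA^{(i)})=0$, the matrices $T_0^{-1}A^{(i)}T_0$ have zero diagonal. This gives \eqref{pr}.

Take $T:=e^{gG_1}\cdots e^{g^nG_n}T_0$ and now let $g=x^{-\gamma}$. The dependence of $g$ on $x$ adds the term $-g'T^{-1}\partial_gT=O(x^{-1-\gamma})$. Together with the remainder $O(g^{n+1})$ it forms $R_0$; note that $\eta\le\gamma$. Finally, $R_1=T^{-1}NT$. All traces vanish because $\det T=1$.
\end{proof}

\begin{rem}\label{rem sign}
For $\eps<0$ the vector $\sigma_1v$ satisfies a system of the same form with the positive parameter $-\eps$. In it $p$ and $r$ are interchanged, and so are $b_+$ and $b_-$, while $N$ is replaced by $\sigma_1N\sigma_1$. It is therefore enough to study \eqref{model} for $\eps\ge0$.
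\end{rem}

\section{The model problem}\label{sec model}

We consider \eqref{model} for $x\ge x_1$ and $0\le\eps\le\eps_1$. First $x_1\geq1$ is chosen large and then $\eps_1$ small, both independently of $q_1$. The system is traceless, so the determinant of any two solutions is constant.

\subsection{The turning point}
By the implicit function theorem, $r$ is the product of $\mathcal E(g)-\eps$ and a positive analytic function, where $\mathcal E(g)=b_-g^m(1+O(g))$ is analytic. For $\eps>0$ define $t>0$, the turning point $X$ and the large parameter $\Lambda$ by
\[
 \mathcal E(t)=\eps,\qquad X:=t^{-1/\gamma},\qquad\Lambda:=t^mX=X^{1-m\gamma}.
\]
We may assume that $X\ge4x_1$. Then $r>0$ for $x<X$ and $r<0$ for $x>X$. With $\mathcal D:=x\frac d{dx}=-\gamma g\partial_g$ we have
\begin{equation}\label{size pr}
 p\asymp g^m+t^m,\qquad|r|\asymp|g^m-t^m|,\qquad|\mathcal D^jp|+|\mathcal D^jr|\le Cp\quad(j=1,2).
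\end{equation}
For $x\le2X$ put $u:=t/g=(x/X)^\gamma$. Substituting $\eps=\mathcal E(ug)$ and using $\mathcal E(g)-\mathcal E(ug)=\int_{ug}^g\mathcal E'$, we get
\begin{equation}\label{hat}
 p=g^m\widehat p(u,g),\qquad r=g^m(1-u)\,\widehat r(u,g),
\end{equation}
where $\widehat p$ and $\widehat r$ are smooth and positive on $[0,2]\times[0,x_1^{-\gamma}]$. Moreover,
\begin{equation}\label{hat0}
 \widehat p(u,0)=b_++b_-u^m,\qquad(1-u)\,\widehat r(u,0)=b_-(1-u^m).
\end{equation}

\subsection{The action}
Define
\[
 \xi(x):=\int_x^X\sqrt{pr}\ \ \text{ for }x\le X,\qquad\xi(x):=0\ \ \text{ for }x\ge X .
\]
This function is non-increasing, and by \eqref{size pr}
\begin{equation}\label{size xi}
 \xi(x_1)-\xi(X/2)\asymp\Lambda,\qquad\xi((1-s)X)\asymp s^{3/2}\Lambda\quad(0<s\le\tfrac12).
\end{equation}
Taylor's formula for $\sqrt{\widehat p\,\widehat r}$ in the variable $g$ gives, uniformly in $u\in[0,1]$,
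\begin{equation}\label{kappa}
 \sqrt{pr}=\sum_{j=m}^ng^j\kappa_j(u)+O(g^{n+1}),
\end{equation}
where the functions $\kappa_j(u)/\sqrt{1-u}$ are smooth. We define the coefficients in \eqref{Theta} by $\beta_j:=\kappa_j(0)$. They are the Taylor coefficients of $\sqrt{pr}$ for $\eps=0$, so the interchange in Remark \ref{rem sign} does not affect them. Put
\[
 s_j:=\frac1\gamma\int_0^1u^{\frac1\gamma-j-1}\kappa_j(u)\,du\ \ (j\gamma<1),\qquad
 s_j:=\frac1\gamma\int_0^1\frac{\kappa_j(u)-\beta_j}u\,du\ \ (j\gamma=1),
\]
\[
 S_0(\eps):=\sum_{j=m}^ns_jt^{j-\frac1\gamma}+mc_*\ln\frac1t .
\]

\begin{lem}\label{lem action}
For every fixed $x\ge x_1$,
\[
 \limsup_{\eps\to0^+}|\xi(x)-S_0(\eps)+\Theta(x)|\le Cx^{-\eta}.
\]
In particular, $\xi(x_1)=S_0+O(1)$.
\end{lem}

\begin{proof}
The remainder in \eqref{kappa} contributes at most $Cx^{-\eta}$ to $\xi(x)$. The $j$-th term contributes
\[
 \frac1\gamma\,t^{j-\frac1\gamma}\int_{tx^\gamma}^1u^{\frac1\gamma-j-1}\kappa_j(u)\,du .
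\]
Since $\kappa_j(u)=\beta_j+O(u)$, this equals $s_jt^{j-1/\gamma}-\beta_j\Theta_j(x)+o(1)$ if $j\gamma<1$. If $j\gamma=1$, it equals $s_j+\frac{\beta_j}\gamma\ln\frac1t-\beta_j\ln x+o(1)$.
\end{proof}

For $\lambda>\nu$, the quantity $t$ is an analytic function of $|\lambda-\nu|^{1/m}$ with a simple zero at the origin, and $b_-t^m\sim k'(\nu)|\lambda-\nu|/a$. Substitute its Taylor series into $S_0$ and drop the terms which tend to zero. The result has the form \eqref{S}, and this defines $c_j^+$. The numbers $c_j^-$ are defined in the same way from the system of Remark \ref{rem sign}. Thus, as $\lambda\to\nu$,
\begin{equation}\label{S=S0}
 S(\lambda)=S_0+o(1)\asymp\Lambda .
\end{equation}
By \eqref{hat0},
\[
 s_mt^{m-\frac1\gamma}=\int_0^X\sqrt{(b_+x^{-m\gamma}+b_-t^m)(b_-x^{-m\gamma}-b_-t^m)}\,dx,
\]
and rescaling $x$ gives \eqref{cm}.

\subsection{The result for the model system}

\begin{thm}\label{thm model}
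Let $q_1\in L_1(\mathbb R_+)$ be real.
\begin{enumerate}
\item For $\eps=0$ the system \eqref{model} has a unique solution $v_{cr}$ such that
\begin{equation}\label{vcr}
 v_{cr}(x)=e^{-\Theta(x)}\bigl((\varsigma_0^{-1},-\varsigma_0)^T+o(1)\bigr)\quad\text{as }x\to+\infty .
\end{equation}
This solution is real.
\item For $\eps\in(0,\eps_1]$ it has a solution $f(x,\eps)$ such that the distance from the matrix $(\Re f,\Im f)$ to $SO(2)$ tends to zero as $x\to+\infty$, locally uniformly in $\eps$.
\item There is $K(\eps)\in\mathbb C$ with $\ln|K|=o(\Lambda)$ as $\eps\to0^+$ such that $K^{-1}e^{-S_0}f(x,\eps)$ is bounded uniformly in $x\ge x_1$ and small $\eps$, and tends to $v_{cr}(x)$ for every $x$.
\item $K\to1$ along every sequence $\eps\to0^+$ for which $M(X,q_1)\to0$.
\end{enumerate}
\end{thm}

\section{Approximate solutions on the whole half-line}\label{sec airy}

For $\eps>0$ define $\zeta(x)$, of the same sign as $X-x$, and $\mu(x)>0$ by
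\[
 \frac23|\zeta|^{3/2}=\Bigl|\int_x^X\sqrt{|pr|}\Bigr|,\qquad\mu^4=\frac{p\zeta}r .
\]
Then $\zeta'=-p/\mu^2$. Introduce real vectors $\va=(\va_1,\va_2)^T$ and $\vb=(\vb_1,\vb_2)^T$, which do not depend on $q_1$:
\[
 \va_1:=\sqrt\pi\mu\Ai(\zeta),\qquad\va_2:=\frac{\va_1'}p=\frac{\mu'}{\mu p}\,\va_1-\frac{\sqrt\pi}\mu\Ai'(\zeta),
\]
and $\vb$ is given by the same formulae with $\Bi$ in place of $\Ai$. Clearly $\det(\vb,\va)=1$. Let
\[
 \Omega(x)=\Omega_X(x):=\bigl(|1-x/X|+\Lambda^{-2/3}\bigr)^{-1/2}\quad\text{for }x\in[X/2,2X],
\]
and $\Omega:=1$ elsewhere. Note that $2^{-1/2}\le\Omega\le\Lambda^{1/3}$.

\begin{lem}\label{lem airy}
\begin{enumerate}
\item For $y:=x/X\in[\frac12,2]$,
\begin{equation}\label{zeta}
 \zeta=\Lambda^{2/3}(1-y)Z(y,t),
\end{equation}
where $Z$ is smooth and positive up to $t=0$. For all $x\ge x_1$ one has $\mu^2\asymp\Omega\,(1+|\zeta|)^{1/2}$.
\item The vectors $\va$ and $\vb$ solve $v'=\left(\begin{smallmatrix}0&p\\ r+r_*&0\end{smallmatrix}\right)v$, where $|r_*|\le Cx^{-1-\eta}$.
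\item $e^\xi|\va_1|+e^{-\xi}|\vb_1|\le C\Omega^{1/2}$ and $e^\xi|\va_2|+e^{-\xi}|\vb_2|\le C\Omega^{-1/2}$.
\item If $\zeta\ge1$, then, with $\varsigma:=(r/p)^{1/4}$,
\[
 \|2e^\xi\va-(\varsigma^{-1},\varsigma)^T\|+\|e^{-\xi}\vb-(\varsigma^{-1},-\varsigma)^T\|\le C\varsigma^{-1}(\xi^{-1}+x^{-\eta}).
\]
\item The distance from $(\vb,\va)$ to $SO(2)$ tends to zero as $x\to+\infty$, locally uniformly in $\eps>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in[\frac12,2]$. By \eqref{hat}, $pr=t^{2m}(1-y)\Gamma(y,t)$ with a smooth positive $\Gamma$. Hence
\[
 \frac23|\zeta|^{3/2}=\Lambda|1-y|^{3/2}\int_0^1\sqrt{s\,\Gamma(1+s(y-1),t)}\,ds,
\]
which is \eqref{zeta}. It follows that $\Lambda^{-2/3}\mu^4$ is a smooth positive function of $(y,t)$. On $[X/2,2X]$ this gives the estimate of $\mu^2$ in item 1, and also
\begin{equation}\label{Dmu}
 |\mathcal D\ln\mu|+|\mathcal D^2\ln\mu|\le C .
\end{equation}

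Outside this interval $|r|\asymp p$ and $|\zeta|\ge C^{-1}\Lambda^{2/3}$, so $\mu^4\asymp1+|\zeta|$. This completes item 1. The estimate \eqref{Dmu} holds there as well. Indeed, by \eqref{size pr} the first two $\mathcal D$-derivatives of $\ln p$ and $\ln|r|$ are bounded. The function $Y:=\frac23|\zeta|^{3/2}$ satisfies $Y\asymp\Lambda$ for $x\le X/2$ and $Y\asymp t^mx$ for $x\ge2X$. In both cases $|\mathcal DY|=x\sqrt{|pr|}\le CY$, and $\mathcal D^2Y=(1+\frac12\mathcal D\ln|pr|)\mathcal DY$. So the first two $\mathcal D$-derivatives of $\ln|\zeta|$ are bounded too.

The Airy equation and the relations $\zeta'=-p/\mu^2$, $p\zeta=r\mu^4$ give $\va_2'=(r+r_*)\va_1$ with $r_*=\mu^{-1}(\mu'/p)'$, and the same for $\vb$. By \eqref{size pr} and \eqref{Dmu},
\[
 |r_*|\le\frac C{x^2p}\le Cx^{m\gamma-2},\qquad
 \Bigl|\frac{\mu'}{\mu p}\Bigr|\le\frac C{xp}\le Cx^{m\gamma-1}\le\frac C\Omega .
\]
This proves item 2. Items 3--5 now follow from \eqref{airy+} and \eqref{airy-}, since $\mu|\zeta|^{-1/4}=|p/r|^{1/4}$ and $p/r\to-1$ as $x\to+\infty$.
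\end{proof}

Write a solution of \eqref{model} as $v=z_b(x)\vb+z_a(x)\va$. Then
\begin{equation}\label{z}
 z_b'=\det(Rv,\va),\qquad z_a'=\det(\vb,Rv),\qquad
 R:=R_0+q_1R_1-\begin{pmatrix}0&0\\ r_*&0\end{pmatrix}.
\end{equation}
We have $\|R\|\le C\varrho$, where $\varrho(x):=|q_1(x)|+x^{-1-\eta}$. Item 3 of Lemma \ref{lem airy} gives
\begin{equation}\label{norm v}
 \|z_b\vb+z_a\va\|\le C\Omega^{1/2}\bigl(e^\xi|z_b|+e^{-\xi}|z_a|\bigr)
\end{equation}
for any coefficients $z_b,z_a$. Consequently, with $h:=C\Omega\varrho$ and a suitable $C$,
\begin{equation}\label{z'}
 e^\xi|z_b'|+e^{-\xi}|z_a'|\le h\bigl(e^\xi|z_b|+e^{-\xi}|z_a|\bigr).
\end{equation}

\begin{lem}\label{lem gronwall}
Let $x_1\le x\le x'$ and $\mathcal H:=\exp(\int_x^{x'}h)-1$. The increments $\delta z_b$, $\delta z_a$ of the coefficients over $[x,x']$ satisfy
\begin{align}
 |\delta z_b|+e^{-2\xi(x)}|\delta z_a|&\le\mathcal H\,\bigl(|z_b|+e^{-2\xi}|z_a|\bigr)(x'),\label{backward}\\
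 e^{2\xi(x')}|\delta z_b|+|\delta z_a|&\le\mathcal H\,\bigl(e^{2\xi}|z_b|+|z_a|\bigr)(x).\label{forward}
\end{align}
\end{lem}

\begin{proof}
Put $V:=|z_b|+e^{-2\xi}|z_a|$. Since $\xi$ does not increase, \eqref{z'} shows that the left-hand side of \eqref{backward} is at most $\int_x^{x'}hV$. In particular, $V(x)\le V(x')+\int_x^{x'}hV$. Gronwall's lemma gives $V(x)\le V(x')\exp\int_x^{x'}h$, and \eqref{backward} follows. The proof of \eqref{forward} is the same, with $e^{2\xi}V$ in place of $V$ and the direction reversed.
\end{proof}

For a general summable $q_1$ the integral of $h$ near $X$ can be large. We isolate this part of the half-line by setting
\[
 \vartheta:=\int_{X/2}^\infty\varrho,\qquad x_\pm:=(1\pm\vartheta)X .
\]
As $\eps\to0^+$ we have $\vartheta\to0$ and
\begin{equation}\label{small h}
 \int_{X/2}^{x_-}h+\int_{x_+}^\infty h\le C\vartheta^{-1/2}\vartheta\to0 .
\end{equation}

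\section{From the origin to the turning point: hyperbolic case}\label{sec hyperbolic}

For small $\eps>0$ let $v_b$ and $v_a$ be the real solutions of \eqref{model} with
\[
 v_b(x_-)=\vb(x_-),\qquad v_a(X/2)=\va(X/2).
\]

\begin{lem}\label{lem hyperbolic}
As $\eps\to0^+$, the following holds.
\begin{enumerate}
\item $v_b=\vb+o(\Omega^{1/2}e^\xi)$ and $v_a=\va+o(\Omega^{1/2}e^{-\xi})$ uniformly on $[X/2,x_-]$, and $\det(v_b,v_a)\to1$.
\item $v_b=O(e^\xi)$ and $v_a=O(e^{\xi-2\xi(X/2)})$ uniformly on $[x_1,X/2]$.
\item Item 1 of Theorem \ref{thm model} is true, and $e^{-S_0}v_b(x)\to v_{cr}(x)$ for every $x$.
\end{enumerate}
\end{lem}

\begin{proof}
For item 1 apply \eqref{backward} to $v_b$ and \eqref{forward} to $v_a$, and use \eqref{norm v} and \eqref{small h}. The determinant equals the coefficient $z_a(x_-)$ of $v_a$. Item 2 follows from \eqref{backward} for both solutions, because $\int_{x_1}^{x_-}h=O(1)$.

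By item 2 and Lemma \ref{lem action}, the vector $e^{-S_0}v_b(x_1)$ is bounded. Take any sequence $\eps\to0^+$ along which it converges. The coefficients of \eqref{model} converge locally in $L_1$, so $e^{-S_0}v_b$ tends pointwise to a real solution $v_*$ of the system with $\eps=0$. For fixed $x$, \eqref{backward} and \eqref{small h} give
\[
 \limsup_{\eps\to0^+}e^{-\xi(x)}\|v_b(x)-\vb(x)\|\le C\Bigl(\exp\Bigl(C\int_x^\infty\varrho\Bigr)-1\Bigr).
\]
Also $\xi(x)\to+\infty$ and $\lim_{\eps\to0^+}\varsigma(x)=\varsigma_0+O(x^{-\gamma})$. Lemma \ref{lem action} and item 4 of Lemma \ref{lem airy} now show that $v_*$ has the asymptotics \eqref{vcr}.

The determinant of two solutions with this asymptotics is constant and tends to zero. Such solutions are therefore proportional, and hence equal. So the limit does not depend on the sequence.
\end{proof}

\section{From infinity to the turning point: elliptic case}\label{sec elliptic}

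For $x\ge X$ we have $\xi=0$, so by \eqref{z'} the pair $(z_b,z_a)$ satisfies a linear system with summable coefficients. Hence for every $\eps\in(0,\eps_1]$ there is a unique solution $f$ of \eqref{model} for which $(z_b,z_a)\to(1,i)$ as $x\to+\infty$. By \eqref{backward} its coefficients satisfy
\begin{equation}\label{f}
 |z_b(x)-1|+e^{-2\xi(x)}|z_a(x)-i|\le2\Bigl(\exp\Bigl(\int_x^\infty h\Bigr)-1\Bigr).
\end{equation}
Together with item 5 of Lemma \ref{lem airy} this proves item 2 of Theorem \ref{thm model}. In particular,
\begin{equation}\label{flux}
 \det(\Re f,\Im f)=1 .
\end{equation}
Define
\[
 K(\eps):=z_b(X/2)=\det(f,v_a).
\]
The next lemma contains item 4 of Theorem \ref{thm model}. Its second estimate is needed for Theorem \ref{thm sharp}.

\begin{lem}\label{lem K}
Let $\eps\to0^+$ in such a way that $M:=M(X,q_1)\le1$. Then $|K-1|\le CM+o(1)$ and
\[
 \Bigl||K|-1-\int_{X/2}^{2X}q_1\,(R_1)_{21}\,\va_1\vb_1\,dx\Bigr|\le CM^2+o(1).
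\]
\end{lem}

\begin{proof}
Since $\int_{X/2}^{2X}\Omega\le CX$, we have $H:=\int_{X/2}^\infty h\le CM+o(1)$. The first estimate follows from \eqref{f}. Next, insert \eqref{f} into the equation \eqref{z} for $z_b$ and use \eqref{norm v}:
\[
 \Bigl|K-1+\int_{X/2}^\infty\det\bigl(R(\vb+i\va),\va\bigr)dx\Bigr|\le CH^2 .
\]
Take the real part and note that $0\le|K|-\Re K\le\frac12|K-1|^2$. By item 3 of Lemma \ref{lem airy},
\[
 |\det(R\vb,\va)+R_{21}\va_1\vb_1|\le C\varrho,\qquad|\va_1\vb_1|\le C\Omega .
\]
The term $C\varrho$, the terms $R_0$ and $r_*$ in $R_{21}$, and the integral over $(2X,+\infty)$ all contribute $o(1)$.
\end{proof}

\section{Matching across the turning point}\label{sec matching}

\begin{proof}[Proof of Theorem \ref{thm model}]
Only item 3 remains. By \eqref{small h} and \eqref{f}, $f=O(\Lambda^{1/6})$ on $[x_+,+\infty)$. The integral over $[x_-,x_+]$ of the norm of the matrix in \eqref{model} is at most $C\vartheta\Lambda+C\vartheta=o(\Lambda)$. Hence
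\begin{equation}\label{rough}
 \sup_{x\ge x_-}\|f(x)\|\le e^{o(\Lambda)}.
\end{equation}
Write $f=K_bv_b+K_av_a$. By \eqref{size xi}, $\xi(x_-)=o(\Lambda)$. So Lemma \ref{lem hyperbolic} shows that $v_b(x_-)$ and $v_a(x_-)$ have norms at most $e^{o(\Lambda)}$, while $\det(v_b,v_a)\to1$. Cramer's rule gives
\[
 |K_a|+|K_b|\le e^{o(\Lambda)},\qquad K_b=K(1+o(1)).
\]
A lower bound comes from \eqref{flux}, which reads
\[
 \Im(\overline{K_b}K_a)\det(v_b,v_a)=1 .
\]
Thus $|K_b|\ge(2|K_a|)^{-1}\ge e^{-o(\Lambda)}$. We conclude that $\ln|K|=o(\Lambda)$ and $|K_a/K|\le e^{o(\Lambda)}$.

On $[x_1,X/2]$ we have $\xi\le S_0+O(1)$. By item 2 of Lemma \ref{lem hyperbolic}, uniformly on this interval,
\[
 K^{-1}e^{-S_0}f=(1+o(1))e^{-S_0}v_b+O\bigl(e^{-2\xi(X/2)+o(\Lambda)}\bigr).
\]
The first term is bounded and tends pointwise to $v_{cr}$. The second tends to zero by \eqref{size xi}.

On $[X/2,+\infty)$, item 1 of Lemma \ref{lem hyperbolic} and \eqref{rough} give $\|f\|\le e^{\xi(X/2)+o(\Lambda)}$. Since $S_0-\xi(X/2)\asymp\Lambda$ by \eqref{size xi}, the function $K^{-1}e^{-S_0}f$ tends to zero uniformly there.
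\end{proof}

\section{Proof of the main results}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Solutions of $L\psi=\lambda\psi$ correspond to solutions of \eqref{model} by $(\psi,\psi')^T=PTv$. The solution which corresponds to $v_{cr}$ is real and non-zero, so it has the form $d_{cr}\varphi_{\alpha_{cr}}(\cdot,\nu)$. Then \eqref{vcr} gives \eqref{eigenfunction}. This solution and its derivative are $O(e^{-\Theta})$, so they decay faster than any power of $x$.

Let $\lambda>\nu$ and let $v_\alpha$ correspond to $\varphi_\alpha(\cdot,\lambda)$. The number
\[
 |\det(f,v_\alpha)|^2=\det(\Re f,v_\alpha)^2+\det(\Im f,v_\alpha)^2
\]
is positive and independent of $x$. By item 2 of Theorem \ref{thm model} it equals $(1+o(1))\|v_\alpha(x)\|^2$ as $x\to+\infty$, locally uniformly in $\lambda$. Since $T\to I$, formula \eqref{norm w} and Lemma \ref{lem TW} show that $\rho_\alpha$ has the positive continuous derivative
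\begin{equation}\label{density}
 \rho_\alpha'(\lambda)=\frac1\pi\lim_{x\to+\infty}\|v_\alpha(x)\|^{-2}=\frac1{\pi|\det(f,v_\alpha)|^2}.
\end{equation}

Let $\Psi(x,\lambda)$ be the solution of $L\psi=\lambda\psi$ which corresponds to $K^{-1}e^{-S_0}f$. Then
\begin{equation}\label{det=W}
 \det(f,v_\alpha)=-Ke^{S_0}W\{\Psi,\varphi_\alpha\}.
\end{equation}
Put $\varphi_{cr}:=\varphi_{\alpha_{cr}}(\cdot,\nu)$. By item 3 of Theorem \ref{thm model} and continuous dependence on $[0,x_1]$, the pair $(\Psi,\Psi')$ is uniformly bounded on $\mathbb R_+$ and tends pointwise to $d_{cr}(\varphi_{cr},\varphi_{cr}')$ as $\lambda\to\nu$. Computing the Wronskian at $x=0$ we get
\begin{equation}\label{W1}
 W\{\Psi,\varphi_\alpha\}\to d_{cr}\sin(\alpha-\alpha_{cr}).
\end{equation}
For $\alpha=\alpha_{cr}$ we integrate the identity $(\Psi'\varphi_{cr}-\Psi\varphi_{cr}')'=(\nu-\lambda)\Psi\varphi_{cr}$ over $\mathbb R_+$. By dominated convergence,
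\begin{equation}\label{W2}
 W\{\Psi,\varphi_{\alpha_{cr}}(\cdot,\lambda)\}=(\lambda-\nu)\int_0^\infty\Psi\varphi_{cr}
 =(\lambda-\nu)\bigl(d_{cr}\|\varphi_{cr}\|^2_{L_2}+o(1)\bigr).
\end{equation}
From \eqref{S=S0} and \eqref{density}--\eqref{W2} we obtain, for every $\alpha$,
\begin{equation}\label{Delta}
 \Delta_\alpha(\lambda)=-2\ln|K|+o(1).
\end{equation}
For $\lambda<\nu$ we use the system of Remark \ref{rem sign}. Its solution \eqref{vcr} is $-\sigma_1v_{cr}$, and the sign does not affect the density. So \eqref{Delta} holds on this side too, with $K$ and $X$ taken from that system.

Items 1 and 3 now follow from Theorem \ref{thm model} and \eqref{S=S0}. For item 2, Fubini's theorem gives
\[
 \int_1^\infty M(X,q_1)\frac{dX}X\le\|q_1\|_{L_1}\int_{1/2}^2\frac{dy}{y\sqrt{|1-y|}}<\infty .
\]
Choose $\ell(X)\geq1$ with $\ell(X)\to+\infty$ so slowly that $\ell M$ is still summable with respect to $dX/X$. The set where $\ell M>1$ has finite measure $dX/X$, and outside it $M\to0$. Let $E$ be its preimage under $\lambda\mapsto X$. On each side of $\nu$ we have $|d\ln X/d\lambda|\asymp|\lambda-\nu|^{-1}$, so $E$ has the required properties.
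\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}, item 1]
We choose $q_1$ so that there is no cancellation in the integral of Lemma \ref{lem K}. Take $M_0>0$ and a sequence with $X_{l+1}\ge10X_l$ and $M(X_l,Q)\ge2M_0$. Fix a small $s>0$ and put $I_l:=[(1-s)X_l,(1+s)X_l]$. Outside $I_l$ the weight $\Omega_{X_l}$ is at most $s^{-1/2}$, and $Q$ is summable. So after dropping finitely many terms we have
\[
 M_l:=\int_{I_l}Q\,\Omega_{X_l}\ge M_0 .
\]
In this proof $\chi_1$ and $\chi_2$ are taken at $\eps=0$. The function $\chi_1^2+\chi_2^2$ is positive, continuous and periodic. Hence along a subsequence $\int_{I_l}Q\chi_j^2\Omega_{X_l}\ge C^{-1}M_l$ for $j=1$ or for $j=2$. If $j=1$ we work with $\lambda>\nu$, where $(R_1)_{21}=\chi_1^2+o(1)$ on $[X/2,2X]$ by \eqref{N} and \eqref{R}. If $j=2$ we work with $\lambda<\nu$, where this entry is $-\chi_2^2+o(1)$ by Remark \ref{rem sign}.

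Use $X$ as the parameter, and let it run over
\[
 \mathcal X_l:=\bigl[X_l,\ X_l+X_l^{1-\frac23(1-m\gamma)}\bigr].
\]
For $x\in I_l$ and $X\in\mathcal X_l$ we have $\Omega_X(x)\asymp\Omega_{X_l}(x)$. If $s$ is small and $l$ is large, then \eqref{zeta} gives
\[
 X\,\partial_X\zeta=\Lambda^{2/3}\bigl(yZ+O(|1-y|)\bigr)\asymp\Lambda^{2/3},
\]
that is, $\partial_X\zeta\asymp|\mathcal X_l|^{-1}$. So for fixed $x$ the variable $\zeta$ runs over an interval of length $\asymp1$. By item 1 of Lemma \ref{lem airy},
\[
 |\va_1\vb_1|\asymp\Omega_{X_l}(x)\,\Pi(\zeta),\qquad\Pi(\zeta):=2\pi(1+|\zeta|)^{1/2}|\Ai(\zeta)\Bi(\zeta)| .
\]
The continuous function $\Pi$ has isolated zeroes, tends to $1$ at $+\infty$, and equals $|\cos(\frac43|\zeta|^{3/2})|+o(1)$ at $-\infty$. Its integrals over intervals of a fixed length are therefore bounded away from zero. Thus the average of $|\va_1\vb_1|(x)$ over $X\in\mathcal X_l$ is at least $C^{-1}\Omega_{X_l}(x)$. By Fubini's theorem there is $X_l'\in\mathcal X_l$ such that
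\[
 \int_{I_l}Q\chi_j^2|\va_1\vb_1|\,dx\ge C^{-1}M_l\quad\text{for }X=X_l' .
\]

Let $0<\tau\le M_0$. Put $q_1:=\tau M_l^{-1}Q\operatorname{sign}(\va_1\vb_1)$ on $I_l$, with $\va,\vb$ taken at $X=X_l'$, and $q_1:=0$ elsewhere. Then $|q_1|\le Q$ and $M(X_l',q_1)\le C\tau$. For small $\tau$, Lemma \ref{lem K} gives
\[
 \bigl||K|-1\bigr|\ge C^{-1}\tau-C\tau^2-o(1)\quad\text{for }X=X_l',
\]
where $C$ does not depend on $\tau$. Fix $\tau$ so small that $C^{-1}\tau>C\tau^2$. By \eqref{Delta}, $\Delta_\alpha$ is then bounded away from zero along a sequence $\lambda\to\nu$. By item 2 of Theorem \ref{thm main} it tends to zero along another sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}, item 2]
For large $l$ let $\mathcal G_l$ be the set of those $q_1$ for which \eqref{peaks} holds at some $\lambda\in(\nu,\nu+\frac1l)$. By Baire's theorem it suffices to show that $\mathcal G_l$ is open and dense.

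For such a $\lambda$ the fundamental matrix of \eqref{system w} is bounded on $\mathbb R_+$ and has determinant one. By Gronwall's lemma, adding a small $q_2$ to $q_1$ changes the solution with given initial data by $O(\|q_2\|_{L_1})$, uniformly on $\mathbb R_+$. By \eqref{density}, $\rho_\alpha'(\lambda)$ is continuous in $q_1$. As $S$ does not depend on $q_1$, the set $\mathcal G_l$ is open.

To prove density, take a compactly supported $q_1$. We shall add a small bump, shortly before the turning point, which converts the growing solution into the decaying one. Fix a small $s\in(0,\frac14)$, put $x_*:=(1-s)X$ and $\xi_*:=\xi(x_*)$, and let $\lambda\to\nu^+$. For our $q_1$ we have $\int_{X/2}^\infty h\to0$. Hence
\[
 \Re f(x_*)=\vb(x_*)+o(e^{\xi_*}),\qquad v_a(x_*)=\va(x_*)+o(e^{-\xi_*}),
\]
$K\to1$ and $\det(\Re f,v_a)=\Re K\to1$. Write $v_\alpha=k_1\Re f+k_2v_a$. Evaluating $\det(v_\alpha,v_a)$ at $x_1$ by Lemma \ref{lem hyperbolic}, and $\Re\det(f,v_\alpha)$ by \eqref{det=W}--\eqref{W2}, we find
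\[
 k_1=O\bigl(e^{S-2\xi(X/2)}\bigr),\qquad|k_2|=e^{S+o(\Lambda)}.
\]
Since $\xi(X/2)-\xi_*\asymp\Lambda$, the term with $k_1$ is negligible at $x_*$. By \eqref{hat}, $\varsigma(x_*)$ tends to a number $\varsigma_*\asymp s^{1/4}$. Item 4 of Lemma \ref{lem airy} now gives
\[
 \frac{2\varsigma_*e^{\xi_*}}{k_2}\,v_\alpha(x_*)\to\begin{pmatrix}1\\ \varsigma_*^2\end{pmatrix},\qquad
 \varsigma_*e^{-\xi_*}\Re f(x_*)\to\begin{pmatrix}1\\-\varsigma_*^2\end{pmatrix}.
\]

Let $\psi_1,\psi_2$ be the real solutions of $L\psi=\lambda\psi$ which correspond to these multiples of $v_\alpha$ and $\Re f$. Let $\lambda$ be close to $\nu$, so that in particular $q_1=0$ on $[x_*,x_*+1]$. On this interval
\[
 |\psi_1|+|\psi_1'|\asymp1,\qquad|\psi_2-\psi_1|+|\psi_2'-\psi_1'|\le C\sqrt s .
\]
The mean value theorem and the equation give $\max|\psi_1'|\le C\max|\psi_1|$ there. So $|\psi_1|\ge C^{-1}$ on some subinterval $I_*$ of length $C^{-1}$. All these constants are independent of $s$. Take a smooth function $\phi$ with $|\phi|+|\phi'|+|\phi''|\le C$ which equals $0$ to the left of $I_*$ and $1$ to the right of it. Put
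\[
 \widetilde\psi:=\psi_1+\phi\,(\psi_2-\psi_1),\qquad
 q_2:=\frac{2\phi'(\psi_2-\psi_1)'+\phi''(\psi_2-\psi_1)}{\widetilde\psi}\ \text{ on }I_*,
\]
and $q_2:=0$ elsewhere. For small $s$ we have $\|q_2\|_{L_1}\le C\sqrt s$, and $(L+q_2)\widetilde\psi=\lambda\widetilde\psi$.

The solution $\varphi_\alpha$ for the potential $q_1+q_2$ is a multiple of $\widetilde\psi$. To the right of $I_*$ it corresponds to $\frac12k_2e^{-2\xi_*}\Re f$, and $\|\Re f(x)\|\to1$ as $x\to+\infty$. By \eqref{density}, \eqref{size xi} and \eqref{S=S0}, the new density satisfies
\[
 \ln\rho_\alpha'(\lambda)=-2S+4\xi_*+o(\Lambda)\ge-\bigl(2-C^{-1}s^{3/2}+o(1)\bigr)S .
\]
Hence $q_1+q_2\in\mathcal G_l$ if $\lambda$ is close enough to $\nu$. Since $s$ is arbitrarily small, $\mathcal G_l$ is dense.
\end{proof}

\section{Example: zero background}\label{sec example}

Let $q=0$, $\omega>0$ and $c\ne0$. Choose any $a<\frac\pi{2\omega}$, so that $k=a\sqrt\lambda$ and the points $\omega^2$, $4\omega^2$ lie in the first band. Write $c\sin(2\omega x+\delta)=|c|\cos\phi$ with $\phi'=2\omega$. For $\nu=l^2\omega^2$ we take $\chi=\lambda^{-1/4}e^{il\phi/2}$. Then
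\[
 F_1=\frac{|c|\cos\phi}{2\sqrt\lambda}\bigl(-J+\sigma_1\cos l\phi-\sigma_3\sin l\phi\bigr)
 =:A_1+\sum_{j\ge1}\bigl(U_j\cos j\phi+V_j\sin j\phi\bigr).
\]
For $\eps=0$ we have $F_2=[F_1,G_1]-\frac12[G_1',G_1]$, and therefore
\[
 A_2(0)=\frac12\langle[F_1,G_1]\rangle=\sum_{j\ge1}\frac{[V_j,U_j]}{4j\omega}.
\]
Here $[\sigma_3,\sigma_1]=2J$ and $[\sigma_3,J]=2\sigma_1$.

For $l=1$ we get $A_1=\frac{|c|}{4\sqrt\lambda}\sigma_1$, $\beta_{cr}=\frac{|c|}{4\omega}$ and $A_2(0)=-\frac{c^2}{64\omega^3}J$. Hence, with $\eps=\sqrt\lambda-\omega$ and $n\geq2$,
\[
 pr=-\det A=\beta_{cr}^2\Bigl(1-\frac{3\eps}{2\omega}\Bigr)g^2-\eps^2+O\bigl((g+|\eps|)^4\bigr).
\]
The remainder does not affect the first two terms of \eqref{Theta} and \eqref{S}. So $\beta_2=0$, and $c_1^\pm,c_2^\pm$ are found by expanding
\[
 \frac{\beta_{cr}^{1/\gamma}}{2\gamma}B\Bigl(\frac32,\frac{1-\gamma}{2\gamma}\Bigr)
 \Bigl(1-\frac{3\eps}{2\omega}\Bigr)^{\frac1{2\gamma}}|\eps|^{1-\frac1\gamma}
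\]
in powers of $|\lambda-\omega^2|$. This yields
\[
 c_2^\pm=\mp\frac{1+2\gamma}{8\gamma\omega^2}\,c_1^\pm\qquad(\gamma\le\tfrac12).
\]
For $\gamma=\frac12$ we obtain \eqref{example}.

For $l=2$ we get $A_1=0$ and $A_2(0)=\frac{c^2}{64\omega^3}(\sigma_1-\frac23J)$. So for $\gamma<\frac12$ the point $4\omega^2$ is hyperbolic of order two, with $b_+=\frac{c^2}{192\omega^3}$ and $b_-=5b_+$. Formula \eqref{cm} then gives $c_2^+>c_2^-$.

\end{document}
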